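\documentclass[notitlepage, 11pt]{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[itemize]{noitemsep}
\setlist[enumerate]{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\vspace{-2em}Counting large components:\\
a short proof for supercritical percolation on regular graphs of growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}
\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices, with $d$ at least poly-logarithmic in $n$, and let $p=\frac{1+\epsilon}{d}$. Diskin and Krivelevich proved that if all sets in $G$ expand mildly and small sets expand well, then the components of $G_p$ typically look like those of a supercritical binomial random graph. One of them has asymptotic order $y(\epsilon)n$, where $y(\epsilon)$ is the survival probability of a Po$(1+\epsilon)$ branching process, and the rest have order $O(\log n/\epsilon^2)$.

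We give a short proof of this theorem, under the same assumptions. Instead of constructing paths across every partition of the large components, we follow the expected number of large components as the edge probability grows. An injection that adds a single edge shows that this expectation drops to one exponentially fast.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
For a graph $G$ and $p\in[0,1]$, let $G_p$ be the random spanning subgraph in which the edges of $G$ are present independently, each with probability $p$. For $\epsilon>0$, let $y(\epsilon)$ be the probability that a Galton--Watson tree with Po$(1+\epsilon)$ offspring is infinite. Equivalently, $y(\epsilon)$ is the positive root of $y=1-e^{-(1+\epsilon)y}$.

Erd\H{o}s and R\'enyi \cite{ER60} discovered that for $G=K_n$ and $p=\frac{1+\epsilon}{n}$, typically one component of $G_p$ holds $(1+o(1))y(\epsilon)n$ vertices and all others have logarithmic order. The same picture was later found, at $p=\frac{1+\epsilon}{d}$, in much sparser $d$-regular graphs. For the hypercube this is due to Ajtai, Koml\'os and Szemer\'edi \cite{AKS82} and to Bollob\'as, Kohayakawa and \L{}uczak \cite{BKL92}, and for pseudo-random graphs it is due to Frieze, Krivelevich and Martin \cite{FKM04}. Diskin and Krivelevich \cite{DK1} explained these examples at once, by deriving the picture from expansion properties alone. Their theorem has counterparts for constant degree \cite{DK2} and for site percolation \cite{DKM26}, and it underlies a recent study of the structure of the giant component \cite{DKKM26}.

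\subsection{Main result}
Our purpose is to give a simpler proof of their main theorem, \cite[Theorem 1]{DK1}. Below, $e(U,U^C)$ is the number of edges leaving $U$, and $N(U)$ is the external neighbourhood of $U$.

\begin{theorem}[Diskin and Krivelevich]\label{th: main}
For all constants $\alpha,c_1,c_2,c_3>0$ and $0<\epsilon\le\frac1{10}$ there is a constant $C>0$ with the following property. Let $G$ be an $n$-vertex $d$-regular graph with $d\ge\log^{\alpha}n$, whose vertex subsets $U$ satisfy
\begin{enumerate}[label=(P\arabic*)]
    \item $e(U,U^C)\ge c_1|U|$ whenever $|U|\le n/2$; \label{p: global}
    \item $|N(U)|\ge c_3d|U|$ whenever $|U|\le c_2\log n$; \label{p: vertex}
    \item $e(U,U^C)\ge(1-\epsilon^3)d|U|$ whenever $|U|\le Cd\log n$. \label{p: small}
\end{enumerate}
Let $p=\frac{1+\epsilon}{d}$. Then \textbf{whp}\footnote{That is, with probability $1-o(1)$. Asymptotics are as $d\to\infty$, which under the assumptions of Theorem \ref{th: main} is the same as $n\to\infty$.} $G_p$ has one component of order $(1+o(1))y(\epsilon)n$, and each of its other components has fewer than $3\log n/\epsilon^2$ vertices.
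\end{theorem}

The proof gives an explicit value of $C$, see \eqref{eq: constants}. For fixed $\alpha,c_2,c_3$ it is $O(c_1^{-1}\epsilon^{-5})$.

\subsection{Comparison to previous proofs}
The only earlier proof of Theorem \ref{th: main} that we know is the one in \cite{DK1}. Like \cite{DK2} and the expositions of the hypercube case in \cite{K23,K26}, it follows the two-round exposure scheme of \cite{AKS82}. Forest enumeration and a search process show that after the first round the large components are close to every vertex. For each partition of these components into two classes, the remaining vertices are then arranged in layers, and second-round paths between the classes are built through the layers from successive random matchings. The failure probability has to beat a union bound over the partitions. A separate argument prevents new large components from appearing in the second round.

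Our main change is to replace this whole merging argument by a differential inequality for the expected number of large components. Only expectations enter it, so it needs no layers, matchings or union bound over partitions. New large components appear in it as a negligible error term. The second change is that all our tail estimates come from one comparison with percolation at probability $1/d$ (Lemma \ref{l: tail}), so we do not count trees or use Chernoff bounds.

Several ideas are borrowed. From \cite{DK1} we take the plan of proving a gap in the component orders and a positive density of large components in balls, and the device of adding components one at a time in Lemma~\ref{l: dense}. The branching process computation in Lemma~\ref{l: volume} is also essentially theirs. Applying global expansion to the set of vertices close to a given component goes back to \cite{AKS82}.

Alon, Benjamini and Stacey \cite{ABS04} proved uniqueness of the giant in bounded-degree expanders by studying the edges that join two large components, and edges of this kind are also central in \cite{DERST26}. Combining local modifications with Russo's formula is a classical method \cite{AG91}, and following the number of components under sprinkling appears in \cite{BT17}. The cost of a local modification usually grows with the degree. The point of Lemma \ref{l: shorten} is that, on average over all walks of a given length, it does not. Finally, the change of parameter in Lemma~\ref{l: tail} is a form of the familiar duality between the supercritical and subcritical regimes.

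\subsection{Structure of the paper}
Section \ref{s: prelim} fixes notation and recalls two textbook facts. Section \ref{s: main} contains the proof of Theorem \ref{th: main}. In Section~\ref{s: discussion} we observe that the same proof covers the low-degree variant from \cite{DK1}.

\section{Preliminaries}\label{s: prelim}
Let $G=(V,E)$. We write $B(v,r)$ for the set of vertices within distance $r$ of $v$ in $G$. A \textit{walk of length $k$} is a sequence $(x_0,\ldots,x_k)$ of vertices in which consecutive terms are adjacent in the host graph $G$. We write $\PP_t$ and $\EE_t$ for probability and expectation with respect to $G_t$. For $U\subseteq V$, let $K(U)$ be the set of vertices in the components of $G_t$ that meet $U$, and let $K(v)\coloneqq K(\{v\})$. Logarithms are natural.

We need Russo's formula (see \cite[Section 2.4]{G99}) and the Efron--Stein inequality (see \cite[Theorem 3.1]{BLM13}).
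\begin{lemma}\label{l: tools}
Let $f$ be a real function on the spanning subgraphs of a finite graph $G=(V,E)$, and let $t\in(0,1)$. Then
\begin{align}
\frac{\mathrm{d}}{\mathrm{d}t}\EE[f(G_t)]&=\frac{1}{1-t}\sum_{e\in E}\EE\big[f(G_t+e)-f(G_t)\big],\label{eq: russo}\\
\mathrm{Var}[f(G_t)]&\le t(1-t)\sum_{e\in E}\EE\big[(f(G_t+e)-f(G_t-e))^2\big].\label{eq: es}
\end{align}
\end{lemma}

\section{Proof of Theorem \ref{th: main}}\label{s: main}
Decreasing $c_2$ or $c_3$ only weakens \ref{p: vertex}, so we take $c_2,c_3\le1$. Define the constants
\begin{align}\label{eq: constants}
R\coloneqq1+\frac1\alpha,\qquad \beta\coloneqq\frac{\epsilon^2c_2c_3^R}{250},\qquad c\coloneqq\frac{c_1\beta^2}{4^{R+3}},\qquad C\coloneqq\frac{8}{c\epsilon}.
\end{align}
Let $G=(V,E)$ be as in the theorem, with $d$ sufficiently large. We let the edge probability $t$ range over $I\coloneqq\big[\frac{1+\epsilon/2}{d},\frac{1+\epsilon}{d}\big]$. Call a component \textit{large} if its order is at least
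\begin{align*}
L\coloneqq\tfrac12Cd\log n,
\end{align*}
so that \ref{p: small} applies to all sets of size at most $2L$. Let $Z$ be the number of large components of $G_t$, and let $W$ be the set of their vertices.

The plan is as follows. In Section \ref{s: dense} we show that $W$ occupies a constant fraction of every ball of a suitable bounded radius. In Section \ref{s: merge} we deduce that many short walks join different large components, and hence that in expectation $\Omega(L(Z-1))$ edges do so. Thus $\EE_t[Z]-1$ decays at rate $\Omega(L)$ as $t$ grows. Since $I$ has length $\frac{\epsilon}{2d}$, this brings $\EE_t[Z]$ from at most $n$ down to $1+o(1)$. In Section \ref{s: volume} we compute the order of the one remaining large component.

\subsection{Large components are dense in every ball}\label{s: dense}
The first lemma is our only use of \ref{p: small}.
\begin{lemma}\label{l: tail}
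Let $t=\frac{1+\delta}{d}\in I$. For every $U\subseteq V$ and $k\ge0$,
\begin{align*}
\PP_t\big[k\le|K(U)|\le2L\big]\le(1+\delta)^{-|U|}e^{-2\delta^2k/5}.
\end{align*}
\end{lemma}
\begin{proof}
We compare $t$ with $q\coloneqq1/d$. Fix $D\supseteq U$ with $k\le|D|\le2L$. The event $K(U)=D$ is the intersection of two independent events: the event $\mathcal{A}$ that every vertex of $D$ is connected to $U$ inside $D$, and the event $\mathcal{B}$ that no edge leaving $D$ is present.

We can generate $G_q$ by keeping each edge of $G_t$ independently with probability $\frac{1}{1+\delta}$. If $\mathcal{A}$ holds in $G_t$, then it is witnessed by a forest with $|D|-|U|$ edges, and it holds in $G_q$ whenever this forest is kept. Hence $\PP_t[\mathcal{A}]\le(1+\delta)^{|D|-|U|}\PP_q[\mathcal{A}]$. Next, $\frac{1-t}{1-q}\le e^{-\delta/d}$, so \ref{p: small} gives $\PP_t[\mathcal{B}]\le e^{-\delta(1-\epsilon^3)|D|}\PP_q[\mathcal{B}]$. Since $\frac\epsilon2\le\delta\le\epsilon\le\frac1{10}$,
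\begin{align*}
\log(1+\delta)-\delta(1-\epsilon^3)\le-\frac{\delta^2}{2}+\frac{\delta^3}{3}+\delta\epsilon^3\le-\frac{2\delta^2}{5}.
\end{align*}
Therefore $\PP_t[K(U)=D]\le(1+\delta)^{-|U|}e^{-2\delta^2k/5}\,\PP_q[K(U)=D]$. Summing over $D$ proves the lemma, as the events $K(U)=D$ are disjoint.
\end{proof}

The next lemma is our only use of \ref{p: vertex} and of the bound $d\ge\log^\alpha n$. Set $b\coloneqq\lceil12\log n/\epsilon\rceil$.
\begin{lemma}\label{l: balls}
There is a positive integer $r\le R$ such that $|B(v,r)|\ge\max\{2b,\,10\beta d^r/\epsilon\}$ for every $v\in V$.
\end{lemma}
\begin{proof}
Let $r$ be the least integer with $(c_3d)^r\ge2b$. As $b=O(d^{1/\alpha})$, we have $1\le r\le\lfloor1/\alpha\rfloor+1\le R$. Let $s\coloneqq\lfloor c_2\log n\rfloor$. Applying \ref{p: vertex} to a subset of $B(v,j)$ gives $|B(v,j+1)|\ge c_3d\min\{|B(v,j)|,s\}$, so by induction
\begin{align*}
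|B(v,r)|\ge c_3d\min\{(c_3d)^{r-1},s\}.
\end{align*}
This is at least $2b$, by the choice of $r$ and since $ds/b\to\infty$. Both terms in the minimum are at most $2b$, so the right-hand side is also at least $(c_3d)^r\frac{s}{2b}\ge\frac{\epsilon c_2c_3^R}{25}d^r=10\beta d^r/\epsilon$.
\end{proof}

Fix this $r$, and let $\mathcal{D}$ be the event that $|B(v,r)\cap W|\ge\beta d^r$ for every $v\in V$.
\begin{lemma}\label{l: dense}
For every $t\in I$ we have $\PP_t[\mathcal{D}]\ge1-2n^{-2}$.
\end{lemma}
\begin{proof}
First fix a set $U=\{u_1,\ldots,u_b\}$ of $b$ vertices. If $U$ misses $W$, then $|K(\{u_1,\ldots,u_i\})|$ grows from zero in steps smaller than $L$. So either it lies in $[L,2L]$ for some $i$, or $|K(U)|<L$. By Lemma \ref{l: tail}, and since $L/b\to\infty$,
\begin{align}\label{eq: miss}
\PP_t[U\cap W=\varnothing]\le be^{-\epsilon^2L/10}+(1+\epsilon/2)^{-b}\le2(1+\epsilon/2)^{-b}.
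\end{align}

Now fix $v\in V$, and form $U$ by drawing $b$ vertices from $B(v,r)$ uniformly without replacement, independently of $G_t$. By Lemma \ref{l: balls}, every draw is made from at least $|B(v,r)|/2\ge5\beta d^r/\epsilon$ vertices. Hence, given any outcome of $G_t$ with $|B(v,r)\cap W|<\beta d^r$, the set $U$ misses $W$ with probability at least $(1-\epsilon/5)^b$. Comparing with \eqref{eq: miss}, we get
\begin{align*}
\PP_t\big[|B(v,r)\cap W|<\beta d^r\big]\le2\big((1+\epsilon/2)(1-\epsilon/5)\big)^{-b}\le2e^{-\epsilon b/4}\le2n^{-3}.
\end{align*}
It remains to sum over $v$.
\end{proof}

\subsection{The number of large components drops to one}\label{s: merge}
A \textit{link} of a spanning subgraph $H\subseteq G$ is a walk in $G$ whose first and last vertices lie in two different large components of $H$. Let $M_k$ be the number of links of $G_t$ of length $k$. In particular, exactly $M_1/2$ edges of $G$ join two different large components. The following lemma is the key step.

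\begin{lemma}\label{l: shorten}
For every $t\in I$ and $k\ge1$ we have $\EE_t[M_k]\le(2^k-1)d^{k-1}\EE_t[M_1]$.
\end{lemma}
\begin{proof}
By induction on $k$, it is enough to prove that
\begin{align}\label{eq: recursion}
\EE_t[M_{k+1}]\le d^k\EE_t[M_1]+2d\,\EE_t[M_k].
\end{align}
Consider a link $(x_0,x_1,\ldots,x_{k+1})$. If $x_1$ lies in a large component, then $(x_0,x_1)$ or $(x_1,\ldots,x_{k+1})$ is a link. So there are at most $d^kM_1+dM_k$ links of this kind.

To count the others, let $(x_0,\ldots,x_{k+1})$ be a link of $H$ such that $x_1$ is not in a large component of $H$. The edge $x_0x_1$ is absent from $H$, and adding it just attaches the component of $x_1$ to the large component of $x_0$. Thus the map
\begin{align*}
\big(H,(x_0,x_1,\ldots,x_{k+1})\big)\longmapsto\big(H+x_0x_1,(x_1,\ldots,x_{k+1})\big)
\end{align*}
produces a subgraph together with one of its links of length $k$.

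This map is injective. Indeed, two distinct pairs with the same image would satisfy $H+x_0x_1=H'+x_0'x_1$ with $x_0\ne x_0'$. Then $H'$ contains $x_0x_1$, and it agrees with $H$ on all edges not incident to $x_1$. The component of $x_0$ in $H$ is large and avoids $x_1$, so it is also a connected subgraph of $H'$. This puts $x_1$ in a large component of $H'$, a contradiction.

Finally, $\PP[G_t=H]=\frac{1-t}{t}\PP[G_t=H+x_0x_1]$, and $\frac{1-t}{t}\le d$. So the expected number of links of the second kind is at most $d\,\EE_t[M_k]$, which proves \eqref{eq: recursion}.
\end{proof}

We now use \ref{p: global} to find many short links.
\begin{lemma}\label{l: edges}
For every $t\in I$ we have $\EE_t[M_1]\ge2cL\left(\EE_t[Z]-1-\frac2n\right)$.
\end{lemma}
\begin{proof}
Give a walk of length $i$ the weight $d^{-i}$. For $A\subseteq V$, let $h_A(v)$ be the total weight of the walks of length at most $r$ that start at $v$ and end in $A$. Walks of length zero give $h_A\ge1$ on $A$. Cutting a link of length $i+j+1$ at its $(i+1)$-st edge, we see that
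\begin{align}\label{eq: Q}
Q\coloneqq\sum_{i,j=0}^{r}d^{-i-j}M_{i+j+1}=\sum_{S}\ \sum_{(u,v)\colon uv\in E}h_S(u)\,h_{W\setminus S}(v),
\end{align}
where $S$ runs over the vertex sets of the large components.

Suppose that $\mathcal{D}$ holds and that $Z\ge2$. Fix $S$, and let
\begin{align*}
T\coloneqq S\cup\{v\in V\setminus W\colon h_S(v)\ge\beta/2\}.
\end{align*}
By $\mathcal{D}$, we have $h_S+h_{W\setminus S}=h_W\ge\beta$ everywhere. Hence $h_S\ge\beta/2$ on $T$ and $h_{W\setminus S}\ge\beta/2$ on $T^C$. Each of $T$ and $T^C$ contains a large component, so \ref{p: global}, applied to the smaller of the two, gives $e(T,T^C)\ge c_1L$. Thus every $S$ contributes at least $c_1\beta^2L/4$ to \eqref{eq: Q}.

It follows that $Q\ge\frac14c_1\beta^2L(Z-1)$ on $\mathcal{D}$, the case $Z\le1$ being trivial. Since always $Q\ge0$ and $Z\le n$, Lemmas \ref{l: dense} and \ref{l: shorten} yield
\begin{align*}
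\frac{c_1\beta^2L}{4}\left(\EE_t[Z]-1-\frac2n\right)\le\EE_t[Q]\le\sum_{i,j=0}^r2^{i+j+1}\,\EE_t[M_1]\le2\cdot4^{R+1}\,\EE_t[M_1].
\end{align*}
By the definition of $c$, this is the claimed inequality.
\end{proof}

\begin{lemma}\label{l: unique}
With probability $1-O(1/n)$, the graph $G_p$ has exactly one large component.
\end{lemma}
\begin{proof}
Adding an edge to $G_t$ can change $Z$ in only two ways. If the edge joins two different large components, then $Z$ falls by one. If it merges two components that are not large into a large one, then $Z$ rises by one. In the latter case one of its endpoints $v$ has $L/2\le|K(v)|<L$. By Lemma \ref{l: tail}, for $t\in I$ the expected number of edges of the latter kind is at most $dne^{-\epsilon^2L/20}\le\frac1{2n}$.

Let $z(t)\coloneqq\EE_t[Z]$. Since $\frac12\le1-t\le1$ and $cL=4d\log n/\epsilon\ge1$, Russo's formula \eqref{eq: russo} and Lemma \ref{l: edges} give
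\begin{align*}
z'(t)\le-\frac12\EE_t[M_1]+\frac1n\le-cL\left(z(t)-1-\frac3n\right)\qquad\text{for all }t\in I.
\end{align*}
So $e^{cLt}\left(z(t)-1-\frac3n\right)$ is non-increasing on $I$. This interval has length $\frac{\epsilon}{2d}$ and ends at $p$, and $z\le n$ throughout. Hence
\begin{align*}
z(p)-1-\frac3n\le n\exp\left\{-\frac{cL\epsilon}{2d}\right\}=\frac1n.
\end{align*}
By Lemma \ref{l: dense}, $\PP_p[Z=0]\le2n^{-2}$. Therefore also $\PP_p[Z\ge2]\le\EE_p[Z-1]+\PP_p[Z=0]=O(1/n)$.
\end{proof}

\subsection{The number of vertices outside small components}\label{s: volume}
Let $k_0\coloneqq3\log n/\epsilon^2$, and let $X$ be the number of vertices whose component in $G_p$ has order at least $k_0$.
\begin{lemma}\label{l: volume}
\textbf{Whp}, $X=(1+o(1))y(\epsilon)n$.
\end{lemma}
\begin{proof}
Fix a positive integer $k$, and explore the component of a vertex $v$ one vertex at a time. As long as fewer than $k$ vertices have been found, the vertex being processed has between $d-k$ and $d$ unexposed edges to new vertices. So $\PP_p[|K(v)|\ge k]$ lies between the probabilities that Galton--Watson trees with $Bin(d-k,p)$ and with $Bin(d,p)$ offspring have at least $k$ vertices. As $d\to\infty$, both tend to the corresponding probability $y_k$ for Po$(1+\epsilon)$ offspring.

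By Lemma \ref{l: tail}, $\PP_p[k\le|K(v)|<k_0]\le e^{-2\epsilon^2k/5}$. Hence $|\EE_p[X]/n-y_k|\le e^{-2\epsilon^2k/5}+o(1)$ for every fixed $k$. Since $y_k\to y(\epsilon)$ as $k\to\infty$, we obtain $\EE_p[X]=(1+o(1))y(\epsilon)n$.

One edge changes $X$ by at most $2k_0$, so \eqref{eq: es} gives $\mathrm{Var}[X]\le p\cdot\frac{dn}{2}\cdot(2k_0)^2=o(n^2)$. The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th: main}}
By Lemma \ref{l: tail} with $\delta=\epsilon$, the probability that $G_p$ has a component with order in $[k_0,L]$ is at most $ne^{-2\epsilon^2k_0/5}=n^{-1/5}$. Together with Lemma \ref{l: unique}, this shows that \textbf{whp} exactly one component of $G_p$ has order at least $k_0=3\log n/\epsilon^2$. Its order is then $X$, which by Lemma \ref{l: volume} is \textbf{whp} $(1+o(1))y(\epsilon)n$. \qed

\section{Discussion}\label{s: discussion}
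Outside Lemma \ref{l: balls}, the proof does not need $R$ and $\beta$ to be constants. It therefore also gives \cite[Theorem 4]{DK1}. There, \ref{p: vertex} is dropped, the degree is only required to tend to infinity, and the inequality in \ref{p: small} is assumed for all sets of size at most $(d\log n)^{5\log\log n}$.

To see this, take $r=R=\lceil\log\log n\rceil$ and $\beta=\epsilon d^{-r}/10$, and define $c$, $C$ and $L$ from them as before. Then $2L=O((2d)^{2r}d\log n)$ lies in the assumed range. If $|B(v,j+1)|\le2L$, then the degree sum of $G[B(v,j+1)]$ is at least $d|B(v,j)|$ and at most $\epsilon^3d|B(v,j+1)|$. Hence $|B(v,r)|\ge\min\{2L,\epsilon^{-3r}\}\ge2b$. As $10\beta d^r/\epsilon=1$, the conclusion of Lemma \ref{l: balls} holds, and the rest of the proof is unchanged.

Diskin and Krivelevich \cite{DK1} asked whether \ref{p: vertex} can be dropped without enlarging the range of \ref{p: small}. Our proof does not settle this. It loses a constant factor for each step of a link, and so for $C$ to be constant it needs links of bounded length.

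\end{document}
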